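\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Sharp non-uniqueness for nFPEs and DDSDEs]{Non-Uniqueness at the Critical Exponent for Nonlinear Fokker--Planck Equations, and the Optimal Range of Drifts}
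\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear Fokker--Planck equations and distribution-dependent SDEs in dimension $d\ge2$ with an external divergence-free drift $v$. L\"u recently obtained infinitely many solutions from a stationary state for some $v\in C_tL^s\cap L^r_tL^p$, provided that $s<d$ and $\frac dp+\frac1r>1$. We reach the critical exponent $s=d$, on $\T^d$ and on $\R^d$, for an arbitrary initial density. The drift can be taken small in $C_tL^d$, and it has a continuum of solutions near every continuous curve of densities with the given initial value.

We also prove that the range $\frac dp+\frac1r>1$ in this result cannot be enlarged. For additive noise on $\T^d$ and a divergence-free $v\in L^r_tL^p$ with $\frac dp+\frac1r\le1$ and $2\le r<\infty$, uniqueness in law holds among all weak solutions, from every initial density and from almost every point. This includes drifts that are supercritical for the parabolic scaling. Together with known examples for $r<2$, these results decide uniqueness from initial densities for every pair $(p,r)$.
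\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the mean-field limit of a system of weakly interacting particles stirred by an incompressible flow $v$, a typical particle follows a distribution-dependent SDE (DDSDE)
\begin{equation}\label{eq:sde}
\mathrm dX_t=v(t,X_t)\dif t+(V*\rho_t)(X_t)\dif t+\sqrt2\,\sigma(t,X_t,\rho_t)\dif W_t,\qquad t\in[0,T].
\end{equation}
Here $X_t$ takes values in $\cO=\T^d$ or $\R^d$, $d\ge2$, and $\rho_t$ is its density. The density solves the nonlinear Fokker--Planck equation (nFPE)
\begin{equation}\label{eq:fpe}
\partial_t\rho-\dv\dv a(\rho)+\dv\big(v\rho+(V*\rho)\rho\big)=0,\qquad a(\rho):=\sigma\sigma^T(\rho)\,\rho .
\end{equation}
The basic case is additive noise without interaction:
\begin{equation}\label{eq:lin}
\mathrm dX_t=v(t,X_t)\dif t+\sqrt2\dif W_t,\qquad\qquad \partial_t\rho-\Delta\rho+\dv(v\rho)=0 .
\end{equation}

We ask how much integrability of $v$ forces uniqueness. The SDE in \eqref{eq:lin} is well posed for $v\in L^r_tL^p$ with $\frac dp+\frac2r<1$ \cite{KR05}. For $v$ in the critical space $C_tL^d$, $d\ge3$, it is well posed among solutions that satisfy a Krylov estimate \cite{RZ23,RZ25}. In the other direction, L\"u and R\"ockner \cite{LR25} proved non-uniqueness for \eqref{eq:lin} with a divergence-free drift
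\begin{equation}\label{eq:old}
v\in C_tL^s\cap L^r_tL^p,\qquad s<d,\qquad \frac dp+\frac1r>1 .
\end{equation}
L\"u \cite[Theorem 1.3]{Lu26} extended this to \eqref{eq:fpe} on $\T^d$. Assuming $\dv\dv\sigma\sigma^T(t,x,1)=0$, he found a drift as in \eqref{eq:old} with a sequence of distinct solutions starting from $\rho_0=1$.

These works leave open the endpoint $s=d$ and the exponents with $\frac dp+\frac1r\le1<\frac dp+\frac2r$. We show that non-uniqueness persists at $s=d$. We also show that, contrary to what scaling suggests, it does not extend to the whole supercritical range.

\subsection{Main results}

A \emph{probability solution} of \eqref{eq:fpe} is a weakly continuous curve of probability densities that satisfies $(v+V*\rho)\rho\in L^1_{t,x}$ and solves \eqref{eq:fpe} in the sense of distributions. For \eqref{eq:lin} we fix a Borel version of $v$ and also allow curves of probability measures. The only integrability required of a \emph{weak solution} of the SDE in \eqref{eq:lin} is $\int_0^T|v(t,X_t)|\dif t<\infty$ a.s. By the superposition principle (\cite{Tre16}; see \cite[Section 7.2]{Tre14} for the torus), if $\sigma$ is bounded, then every probability solution is the curve of marginals of a martingale solution.

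\begin{assumption}\label{ass}
We have $V\in L^{d,\infty}(\cO;\R^d)$ and
\[
\sigma\sigma^T(t,x,\rho)=\Sigma(t,x,\rho(x))+h\big((\sigma_2(t)*\rho)(x)\big).
\]
Here $\Sigma$ is bounded and symmetric, and $a_1(t,x,z):=z\Sigma(t,x,z)$ is $C^1$ for $z\ge0$, with $|\partial_za_1|\le L$ and $|\nabla_xa_1|\le Lz$ for some $L$. The matrix field $\sigma_2$ is bounded and uniformly continuous, and $h$ is a $C^1$ map into the symmetric matrices.
\end{assumption}

This contains all three cases of \cite[Assumption 1.2]{Lu26}. No ellipticity is required.

\subsubsection{Non-uniqueness at the critical exponent}
For a probability density $\rho_0$, let $\mathcal P(\rho_0)$ be the set of curves of probability densities $\rho\in C([0,T];L^1(\cO))$ with $\rho(0)=\rho_0$, with the metric of $C_tL^1$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\cO=\T^d$ or $\R^d$, and let Assumption~\ref{ass} hold. Let $\rho_0$ be any probability density and $\bar v$ any bounded continuous divergence-free field. Fix $\epsilon_0>0$ and $\bar p,\bar r\in[1,\infty]$ with $\frac d{\bar p}+\frac1{\bar r}>1$. Then there is a divergence-free $v$ with
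\[
v-\bar v\in C_tL^d\cap\bigcap_{\frac dp+\frac1r>1}L^r_tL^p,\qquad
\|v-\bar v\|_{C_tL^d}+\|v-\bar v\|_{L^{\bar r}_tL^{\bar p}}\le\epsilon_0,
\]
for which the following hold.
\begin{enumerate}
\item Every nonempty open subset of $\mathcal P(\rho_0)$ contains a continuum of probability solutions of \eqref{eq:fpe} with $\rho\in L^1_tW^{1,1}$ and $v\rho\in L^1_{t,x}$.
\item Each of them is the curve of marginals of a martingale solution of \eqref{eq:sde} with $\mathbf E\int_0^T|v(t,X_t)|\dif t<\infty$.
\item If $\sigma=\Id$, $V=0$ and $\rho_0>0$ a.e., then uniqueness in law fails for almost every starting point $x\in\cO$.
\end{enumerate}
\end{theorem}

In particular, the uniqueness statements of \cite{RZ23,RZ25} for $C_tL^d$ become false if the Krylov estimate is dropped, even for small divergence-free drifts.

\subsubsection{Optimality of the range}
Let $\mathcal U$ be the set of finite sums of divergence-free fields on $[0,T]\times\T^d$, each of which lies in some $L^r_tL^p$ with
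\begin{equation}\label{eq:range}
\frac dp+\frac1r\le1,\qquad 2\le r<\infty .
\end{equation}
For example, $\mathcal U$ contains all divergence-free fields in $L^{d+1}_{t,x}$ and in $L^2_tL^{2d}$. Both spaces are supercritical.

\begin{theorem}\label{thm:uni}
Let $d\ge2$, $\cO=\T^d$ and $v\in\mathcal U$.
\begin{enumerate}
\item For every initial density, the Fokker--Planck equation in \eqref{eq:lin} has exactly one probability solution, and the SDE has a weak solution that is unique in law. The same is true for the initial law $\delta_x$, for almost every $x$.
\item If $\sigma=\Id$ and $V\in L^{d,\infty}$ is divergence-free, then $\rho\equiv1$ is the only probability solution of \eqref{eq:fpe} with $\rho_0=1$.
\end{enumerate}
\end{theorem}

Call a divergence-free drift on $\T^d$ \emph{bad} if the Fokker--Planck equation in \eqref{eq:lin} has more than one probability solution with $\rho_0=1$.

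\begin{corollary}\label{cor}
Let $d\ge2$ and $p,r\in[1,\infty]$.
\begin{enumerate}
\item $C_tL^d\cap L^r_tL^p$ contains a bad drift if and only if $\frac dp+\frac1r>1$ or $(p,r)=(d,\infty)$.
\item $L^r_tL^p$ contains a bad drift if and only if $\frac dp+\frac1r>1$, or $(p,r)=(d,\infty)$, or $r<2$.
\end{enumerate}
\end{corollary}

Thus no further space $L^r_tL^p$ can be added to the conclusion of Theorem~\ref{thm:main}. The examples with $r<2$ in part (2) are due to Moerschell and Sorella \cite{MS24} and to Cheskidov and Liu \cite{CL26}.

\begin{remark}
The solutions in \cite{Lu26} have slightly more integrability than ours; in particular they lie in $L^1_tW^{1,1+\epsilon}$. This cannot be kept at $s=d$. Suppose that $v\in C_tL^d(\T^d)$ is divergence-free and that $\rho=1+u\in C_tL^1\cap L^1_tW^{1,1+\epsilon}$ solves \eqref{eq:lin} with $u(0)=0$. By interpolation, $u\in L^k_tL^l$ for some finite $k>1$ and $l>\frac d{d-1}$. Write $v=v_1+v_2$ with $v_1$ small in $C_tL^d$ and $v_2$ bounded. On $[0,\tau]$, maximal regularity and Sobolev's inequality give
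\[
\|u\|_{L^k_tL^l}\lesssim(\|v_1\|_{C_tL^d}+\sqrt\tau\|v_2\|_\infty)\|u\|_{L^k_tL^l}.
\]
Taking $\tau$ small and iterating, we get $u=0$.
\end{remark}

\begin{remark}
The null set in Theorem~\ref{thm:uni} is needed whenever $\frac dp+\frac2r>1$. Here is a divergence-free variant of the example in \cite{GG25}. Take $T$ small and $\mu<\frac12$ close to $\frac12$. Let $v$ be divergence-free, smooth for $t>0$ and of size $O(t^{\mu-1})$. Require it to equal $\pm3\mu t^{\mu-1}e_1$ on the balls $B_{t^\mu}(\pm3t^\mu e_1)$ and to be supported in the doubled balls. Then $v\in L^r_tL^p$, and both processes $\pm3t^\mu e_1+\sqrt2W_t$ solve the SDE up to a positive stopping time.
\end{remark}

\subsubsection{Non-uniqueness of stationary solutions}
In \cite[Theorem 1.5]{Lu26} the drift has a prescribed finite number of stationary states. Under Assumption~\ref{ass} our iteration gives a continuum.

\begin{theorem}\label{thm:sta}
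Let $d\ge3$ and $\cO=\T^d$, and let Assumption~\ref{ass} hold with time-independent coefficients. Let $\bar v\in C(\T^d;\R^d)$ be divergence-free, $1\le\bar p<d-1$ and $\epsilon_0>0$. There is a divergence-free $v\in\bigcap_{p<d-1}L^p$ with $\|v-\bar v\|_{L^{\bar p}}\le\epsilon_0$ such that every $L^1$-neighbourhood of every probability density contains a continuum of stationary probability solutions $\rho\in W^{1,1}$ of \eqref{eq:fpe}.
\end{theorem}

We do not know whether the exponent $d-1$ is optimal here.

\subsection{Related literature and main new ideas}

Theorem~\ref{thm:main} is proved by convex integration, as are the results of \cite{LRZ25,LR25,Lu26}. Several ingredients come from work on the transport equation: concentrated travelling packets \cite{MoSa20}, positive packets \cite{BCDL21}, intermittency in time \cite{CL21}, and the asynchronization idea of moving one packet at a time \cite{BCK24}. At the endpoint, Luo and Zhao \cite{LZ26} recently found a divergence-free drift in $L^\infty_tL^d$ for which the SDE started at the origin has no strong solution. In their example the law is unique.

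The difficulty at $s=d$ is the following. A packet of radius $R$ must move faster than $1/R$ to dominate diffusion, and a drift that carries it at this speed is not small in $L^d$. We therefore let the drift supply only a small fraction of the flux of the packet, and we leave the rest in the error. The diffusive flux is then added to a much larger flux of fixed direction. Since it has mean zero, it does not change the $L^1$ norm to first order. With flat, tilted packets of aspect ratio $A$, one step multiplies the error by $1-A^{-4}$ and adds $O(A^{-5})$ to the $d$-th power of the $C_tL^d$ norm. It remains to choose $A_j$ with $\sum A_j^{-4}=\infty$ and $\sum A_j^{-5}<\infty$.

The condition $\frac dp+\frac1r\le1$ appears in Krylov's work \cite{Kry20} on weak existence and Aleksandrov-type estimates, where the order of integration is reversed if $p<r$. He asks there about weak uniqueness. For general supercritical divergence-free drifts, the uniqueness results known to us concern restricted classes, such as parabolic solutions \cite{BCC24} or energy solutions \cite{GP24}. Theorem~\ref{thm:uni} has no such restriction. It is a stochastic counterpart of the almost everywhere uniqueness of trajectories of Sobolev fields \cite{CC21,BCDL21}; see \cite{CS26,Huy26} for recent sharp results on the transport equation.

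Its proof uses a renormalization argument in the spirit of \cite{DL89}. The new ingredient is a Lyapunov functional that measures how far $\rho$ is concentrated below a scale $\eps$. It yields a localized Krylov-type estimate in $L^r_tL^p$, valid on the line $\frac dp+\frac1r=1$ itself, which controls the commutator.

\section{Examples covered by the main results}

\subsection{Linear and porous-medium-type diffusion}
Theorem~\ref{thm:main} applies to every $\sigma=\sigma(t,x)\in C^1_b$, with no condition on $\dv\dv\sigma\sigma^T$. It also applies to $\partial_t\rho-\Delta\phi(\rho)+\dv(v\rho)=0$ when $\phi\in C^1$, $\phi(0)=0$ and $0\le\phi'\le L$.

\subsection{The 2D Keller--Segel and vorticity equations}
Let $G$ be the Green function of $\T^2$ or $\R^2$. Both $\nabla G$ and $\nabla^\perp G$ lie in $L^{2,\infty}$. So for either equation and any initial density, a small drift in $C_tL^2$ can destroy uniqueness. For the vorticity equation on $\T^2$, Theorem~\ref{thm:uni}(2) shows that no drift in $\mathcal U$ can do so from $\rho_0=1$.

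\section{Notations and preliminaries}

We write $\|\cdot\|_p$ for the spatial $L^p$ norm, $\|\cdot\|$ for the norm of $L^1((0,T)\times\cO)$, and $p'$ for the conjugate exponent. The heat semigroup is $P_s=e^{s\Delta}$, and its kernel on $\R^d$ is $g_s$. Functions on $\T^d$ are identified with periodic functions on $\R^d$. Let $\cX$ be the set of curves of probability densities in $C_tL^1\cap L^1_tW^{1,1}$.

\begin{lemma}\label{lem:div}
If $f\in L^1(\R^d)$ has mean zero and is supported in a ball of radius $l$, then $f=\dv N$ for some $N$ supported in the same ball with $\|N\|_1\le l\|f\|_1$.
\end{lemma}

\begin{proof}
Centre the ball at $0$ and put $N(x)=-\int_0^1s^{-d-1}xf(x/s)\dif s$. The bound follows by a change of variables, and $-\int N\cdot\nabla\phi=\int f(\phi-\phi(0))=\int f\phi$.
\end{proof}

By periodization the lemma also applies on $\T^d$. The next lemma contains all that we need about the coefficients.

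\begin{lemma}\label{lem:coef}
For $\rho\in\cX$ we have $a(\rho)\in L^1_tW^{1,1}$ and $(V*\rho)\rho\in L^1_{t,x}$. Suppose that $\rho_n=\rho+\theta_n\in\cX$, where $\theta_n\to0$ in $C_tL^1$ and $\sup_n\|\nabla\theta_n\|<\infty$. Then, in $L^1_{t,x}$,
\[
(V*\rho_n)\rho_n\to(V*\rho)\rho,\qquad \partial_j\big(a(\rho_n)-a(\rho)\big)-\Gamma_n\partial_j\theta_n\to0\quad(1\le j\le d).
\]
The matrix fields $\Gamma_n$ are bounded by a constant depending only on the coefficients.
\end{lemma}

\begin{proof}
Let $s=\frac{2d}{2d-1}$. The weak Young inequality gives $\|(V*f)g\|_1\lesssim\|f\|_s\|g\|_s$, and Sobolev's inequality gives $\|f\|_s^2\lesssim\|f\|_1\|f\|_{W^{1,1}}$. Hence $\rho\in L^2_tL^s$ and $\theta_n\to0$ in $L^2_tL^s$. This proves the claims about $V$.

Put $\Gamma_n=\partial_za_1(\rho_n)+h(\sigma_2*\rho_n)$. By the chain rule,
\[
\partial_ja(\rho_n)-\Gamma_n\partial_j\theta_n=(\partial_{x_j}a_1)(\rho_n)+\Gamma_n\partial_j\rho+\rho_n\,h'(\sigma_2*\rho_n)[\sigma_2*\partial_j\rho+\sigma_2*\partial_j\theta_n].
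\]
For every $\delta>0$,
\[
\|\sigma_2*\partial_j\theta_n\|_{L^1_tL^\infty}\le\|\sigma_2-P_\delta\sigma_2\|_{L^\infty_{t,x}}\|\nabla\theta_n\|+C_\delta\|\theta_n\|,
\]
so the left side tends to zero. By dominated convergence, the right side of the preceding identity tends to $\partial_ja(\rho)$ in $L^1_{t,x}$.
\end{proof}

\begin{lemma}\label{lem:norm}
For a unit vector $e$ and for $u>0$, $g\in\R$, $Z\in\R^d$,
\[
|(u+g)e+Z|\le u+g+e\cdot Z+\frac{|Z|^2}u+\frac{32g^4}{u^3}.
\]
\end{lemma}

\begin{proof}
If $|g|\le u/2$, use $|Y|\le\frac12(c+|Y|^2/c)$ with $c=u+g\ge u/2$. If $|g|>u/2$, then
\[
|(u+g)e+Z|-(u+g)-e\cdot Z\le2|g|+2|Z|\le4|g|+|Z|^2/u,
\]
and $4|g|\le32g^4/u^3$.
\end{proof}

\section{A continuum of evolutions from any initial density}\label{sec:iter}

\subsection{The iteration procedure}
We call $\rho\in\cX\cap\mathcal P(\rho_0)$ \emph{admissible} if it is continuous and strictly positive on $(0,T]\times\cO$ and $\partial_t\rho$ is the divergence of a field in $L^1_{t,x}$. For such $\rho$ and bounded $v$, the \emph{defect} $\cE(v,\rho)$ is the infimum of $\|M\|$ over all $M\in L^1_{t,x}$ with
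\begin{equation}\label{eq:defect}
\partial_t\rho-\dv\dv a(\rho)+\dv\big(v\rho+(V*\rho)\rho+M\big)=0 .
\end{equation}
It is finite by Lemma~\ref{lem:coef}.

Admissible densities are dense in $\mathcal P(\rho_0)$. Indeed, approximate a given curve by a curve $\eta\in\mathcal P(\rho_0)$ that is piecewise affine in time. On $\R^d$, arrange also that $\eta(t)=\rho_0$ outside a large ball. Then $t\mapsto P_{\delta t}\eta(t)$ is admissible, by Lemma~\ref{lem:div} and the bound $\|\nabla P_sf\|_1\lesssim s^{-1/2}\|f\|_1$. It tends to $\eta$ in $C_tL^1$ as $\delta\to0$.

\begin{proposition}\label{prop:step}
There are constants $C_*$ and $A_*\ge2$, depending only on $d$ and the coefficients, with the following property. Let $A\ge A_*$ and $\delta>0$, let $v$ be bounded, and let $\cF$ be a finite set of admissible densities. Then there is a divergence-free $w\in C_c^\infty((0,T)\times\cO;\R^d)$ with
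\begin{equation}\label{eq:w}
\|w\|_{C_tL^d}^d\le C_*A^{-5},\qquad\sup_t|\supp w(t)|\le\delta,\qquad\|w\|_{L^r_tL^p}\le\delta\ \text{ if }\ \tfrac dp+\tfrac1r\ge1+\delta .
\end{equation}
Moreover, each $\rho\in\cF$ has two distinct admissible \emph{successors} $\rho'$, both satisfying
\begin{gather}
\|\rho'-\rho\|_{C_tL^1}<\delta,\label{eq:s1}\\
\|\nabla(\rho'-\rho)\|+\|(v+w)\rho'-v\rho\|<C_*\cE(v,\rho)+\delta,\label{eq:s2}\\
\cE(v+w,\rho')<(1-A^{-4})\,\cE(v,\rho)+\delta.\label{eq:s3}
\end{gather}
\end{proposition}

The proposition is proved in Section~\ref{sec:step}.

\subsection{Proof of Theorem~\ref{thm:main}}
Fix a sequence $(\varrho_j)_{j\ge0}$ of admissible densities such that every tail is dense in $\mathcal P(\rho_0)$. Let $A_j=(j+j_0)^{2/9}$, with $j_0$ large, and start from $v_0=\bar v$ and $\cF_0=\{\varrho_0\}$.

Given $v_j$ and $\cF_j$, apply Proposition~\ref{prop:step} with $A=A_j$ and $\delta=\delta_j$ to obtain $w_j$. Put $v_{j+1}=v_j+w_j$, and let $\cF_{j+1}$ consist of $\varrho_{j+1}$ and all successors of elements of $\cF_j$. We choose
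\[
\delta_0\le\min\Big\{1,\frac{\epsilon_0}4,\frac d{\bar p}+\frac1{\bar r}-1\Big\},\qquad\delta_j\le\frac{\delta_{j-1}}2,\qquad\delta_j\max_{i\le j}\|v_j-v_i\|_{L^\infty_{t,x}}^d\le A_j^{-5}.
\]
We also take $\delta_j$ so small that distinct elements of $\cF_j$ are at least $5\delta_j$ apart in $C_tL^1$.

\emph{The drift.} Splitting $\cO$ into $\supp w_j(t)$ and its complement, we get for $i\le j$
\[
\|v_{j+1}-v_i\|_{C_tL^d}^d\le\|v_j-v_i\|_{C_tL^d}^d+2^d(C_*+1)A_j^{-5}.
\]
Hence $\|v_j-v_i\|^d_{C_tL^d}\lesssim\sum_{k\ge i}(k+j_0)^{-10/9}$. So $v_j-\bar v$ converges in $C_tL^d$ to a divergence-free field $v-\bar v$, whose norm is at most $\epsilon_0/2$ if $j_0$ is large. The assertions about $L^r_tL^p$ follow from \eqref{eq:w}.

\emph{The densities.} Consider a branch $(\rho_j)_{j\ge i}$, where $\rho_i=\varrho_i$ and $\rho_{j+1}$ is a successor of $\rho_j$; in this paragraph subscripts count iterations. Let $E_j=\cE(v_j,\rho_j)$ and $\pi_j=\prod_{k<j}(1-A_k^{-4})$. Since $\pi_j\ge(3/4)^j$ and $\delta_j\le2^{-j}$, \eqref{eq:s3} shows that $E_j/\pi_j$ is bounded. Also
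\[
\pi_j\le\exp\Big(-\sum_{k<j}(k+j_0)^{-8/9}\Big)
\]
is summable, so $\sum_jE_j<\infty$. By \eqref{eq:s1} and \eqref{eq:s2}, $\rho_j$ converges in $C_tL^1\cap L^1_tW^{1,1}$ to a curve $\rho$ of probability densities with the prescribed initial value. Moreover $v_j\rho_j$ converges in $L^1_{t,x}$. Its limit is $v\rho$, because both factors converge a.e.\ along a subsequence. By Lemma~\ref{lem:coef} we may pass to the limit in \eqref{eq:defect}, and $\rho$ solves \eqref{eq:fpe}.

We have $\|\rho-\rho_j\|_{C_tL^1}\le2\delta_j$. Two branches that differ at stage $j$ therefore have different limits. So there is a continuum of solutions within $2\delta_i$ of $\varrho_i$, for every $i$. This proves (1), and (2) follows from the superposition principle.

For (3), fix $\delta>0$. By (1) there are solutions $\rho^1,\rho^2$ with $\int\min\{\rho^1(T),\rho^2(T)\}\dif x<\delta$. Disintegrate the corresponding martingale solutions as $\mathbf Q^k=\int\mathbf Q^k_x\,\rho_0(x)\dif x$. For a.e.\ $x$, both $\mathbf Q^k_x$ are solutions starting from $x$. The set $\{x:\mathbf Q^1_x=\mathbf Q^2_x\}$ contributes the same measure to $\rho^1(T)$ and $\rho^2(T)$, so its $\rho_0$-measure is less than $\delta$. Since $\delta$ is arbitrary, (3) follows.\qed

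\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}

In this section $C$ and $C_1$ depend only on $d$ and the coefficients. Fix a small $\kappa\in(0,1)$.

\subsection{Decomposition of the error}\label{sec:dec}
An \emph{elementary flux} is a field
\begin{equation}\label{eq:elem}
M_k(t,x)=c_k\mathbf 1_{I_k}(t)\,\xi_k\int_0^1\varphi_k(x-x_k-s\xi_k)\dif s .
\end{equation}
Here $c_k>0$, $I_k\subset(0,T)$ is a compact interval, $0<|\xi_k|<\frac18$, and $\varphi_k$ is a smooth probability density supported in $B_{\kappa|\xi_k|}$. With $y_k=x_k+\xi_k$,
\[
\|M_k\|=c_k|I_k||\xi_k|,\qquad\dv M_k=c_k\mathbf 1_{I_k}\big(\varphi_k(\cdot-x_k)-\varphi_k(\cdot-y_k)\big).
\]

Every $M\in L^1_{t,x}$ lies within $\kappa$ of a finite sum of elementary fluxes with $\sum\|M_k\|\le\|M\|+\kappa$. By approximation with step functions, it suffices to check this for $M=\mathbf 1_{I\times Q}\,b$, where $Q$ is a cube and $b\in\R^d\setminus\{0\}$. Take for $\xi$ a small positive multiple of $b$. Convolve $\mathbf 1_Q$ with the approximate identity $\int_0^1\varphi(\cdot-s\xi)\dif s$, and replace the convolution by a Riemann sum. This approximates $M$ arbitrarily well, with total norm $\|M\|$.

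For each $\rho\in\cF$ choose $M$ in \eqref{eq:defect} with $\|M\|\le\cE(v,\rho)+\kappa$, and decompose it in this way. Number all the resulting fluxes, for all densities together, by $k=1,\dots,\bar k$. Let $\mathcal K(\rho)$ be the set of indices that belong to $\rho$. Then
\begin{equation}\label{eq:S}
\Big\|M-\sum_{k\in\mathcal K(\rho)}M_k\Big\|\le\kappa,\qquad S:=\sum_{k\in\mathcal K(\rho)}\|M_k\|\le\cE(v,\rho)+2\kappa .
\end{equation}

\subsection{Construction of the perturbations}
Let $n$ be a large integer and put
\[
R=2^{-n},\qquad U=A/R .
\]
The symbols $O(\cdot)$ and $o(1)$ refer to $n\to\infty$ with everything else fixed.

\emph{Profiles.} For a given $k$, let $e=\xi_k/|\xi_k|$. Choose an orthonormal basis $f_1,\dots,f_d$ with $e=(f_1+f_2)/\sqrt2$. Let $z=(z_1,z')$ be the coordinates in this basis, with derivatives $\partial_j$ and $\nabla'=(\partial_2,\dots,\partial_d)$. Fix $\chi\in C_c^\infty(B_1)$ with $\int\chi^4=1$, and $\tilde\chi\in C_c^\infty(B_2)$ with $\tilde\chi=1$ on $B_1$. Set
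\[
\Theta_k=\frac1{R^dA^{d-1}}\chi^4\Big(\frac{z_1}R,\frac{z'}{AR}\Big),\qquad
\Phi_k=z_1\tilde\chi\Big(\frac{z_1}R,\frac{z'}{AR}\Big),\qquad
W_k=\partial_1\Phi_k\,f_2-\partial_2\Phi_k\,f_1 .
\]
Then $\Theta_k$ is a probability density, and
\begin{equation}\label{eq:prof}
\int|\nabla\Theta_k|\le\frac CR,\qquad\int_{\Theta_k>0}\frac{|\partial_1\Theta_k|^4}{\Theta_k^3}\le\frac C{R^4},\qquad\int_{\Theta_k>0}\frac{|\nabla'\Theta_k|^2}{\Theta_k}\le\frac C{(AR)^2}.
\end{equation}
The field $W_k$ is divergence-free and equals $f_2$ on $\supp\Theta_k$. It satisfies $|W_k|\le C$ and $|\supp W_k|\le CR^dA^{d-1}$.

\emph{Timing.} The \emph{periods} of $k$ are the intervals $[t_0,t_0+\frac1n]\subset I_k$ with $t_0\in kn^{-2}+n^{-1}\mathbb Z$. Divide each period into four consecutive phases, called waiting, gathering, flight and spreading. The last three have lengths $R^2$, $|\xi_k|/U$ and $R^2$, and together they form the \emph{window} of the period. For large $n$, the right endpoints of all periods of all indices are $n^{-2}$-separated, so all windows are pairwise disjoint.

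Let $m_k\le c_k/n$ be $c_k$ times the length of a waiting phase. During a flight of $k$, let the point $x_k(t)$ move from $x_k$ to $y_k$ with velocity $Ue$.

\emph{The density.} Let $\theta_k=0$ outside the periods of $k$. On a period starting at $t_0$, set
\[
\theta_k(t)=\begin{cases}c_k(t-t_0)\big(\varphi_k(\cdot-x_k)-\varphi_k(\cdot-y_k)\big)&\text{while waiting},\\ m_k\big(\vartheta_k(t)-\varphi_k(\cdot-y_k)\big)&\text{in the window}.\end{cases}
\]
While gathering, $\vartheta_k$ is affine in $t$ and goes from $\varphi_k(\cdot-x_k)$ to $\Theta_k(\cdot-x_k)$. In flight, $\vartheta_k(t)=\Theta_k(\cdot-x_k(t))$. While spreading, it is affine in $t$ and goes from $\Theta_k(\cdot-y_k)$ to $\varphi_k(\cdot-y_k)$. Thus $\theta_k$ is Lipschitz, has mean zero, and vanishes at the ends of each period. Put
\[
\theta=\sum_{k\in\mathcal K(\rho)}\theta_k,\qquad\rho'=\rho+\theta .
\]

\emph{The drift.} Let $w=0$ outside all flights. During a flight of any $k\in\{1,\dots,\bar k\}$, set
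\[
w(t,x)=\Lambda A^{-4}U\zeta(t)\,W_k(x-x_k(t)).
\]
Here $\zeta$ is smooth and compactly supported in the interior of the flight, with $0\le\zeta\le2$ and mean value $1$. The constant $\Lambda$ is chosen below and depends only on $d$ and the coefficients.

\subsection{Proof of \eqref{eq:w}--\eqref{eq:s2}}
At most one flight takes place at any time, so
\[
\|w(t)\|_d^d\le C(\Lambda A^{-3}/R)^dR^dA^{d-1}=C\Lambda^dA^{-2d-1}\le C\Lambda^dA^{-5}.
\]
We have $|\supp w(t)|=O(R^d)$, and the flights have total length $O(nR)$. Hence
\[
\|w\|_{L^r_tL^p}=O\big(nR^{\frac dp+\frac1r-1}\big)
\]
uniformly in $p,r$. This proves \eqref{eq:w} for large $n$.

The supports of $\theta$ and $w$ lie in a compact subset of $(0,T)\times\cO$ that does not depend on $n$. On this set $\rho$ is bounded above and away from zero. Also $\|\theta\|_{C_tL^1}=O(1/n)$ and $\theta\ge-O(1/n)$. So for large $n$, $\rho'$ is admissible and \eqref{eq:s1} holds.

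Let $\psi=m_k\Theta_k(\cdot-x_k(t))$ during the flights of $k\in\mathcal K(\rho)$, and let $\psi=0$ at all other times. Each flight contributes $m_k|\xi_k|$ to $\|U\psi\|$, and $k$ has at most $n|I_k|$ periods. Therefore
\begin{equation}\label{eq:psi}
S':=\|U\psi\|\le S,\qquad\|\nabla\psi\|\le CS/A,\qquad\|\nabla(\theta-\psi)\|=O(1/n)+O(R).
\end{equation}
Since the windows are disjoint, $|\theta-\psi|=O(1/n)$ on $\supp w$. As $\|w\|\to0$, it follows that
\begin{equation}\label{eq:flux}
(v+w)\rho'-v\rho=v\theta+w(\rho+\theta-\psi)+w\psi=w\psi+o(1)\quad\text{in }L^1_{t,x}.
\end{equation}
Here $\|w\psi\|=\Lambda A^{-4}S'$. With \eqref{eq:S}, this gives \eqref{eq:s2} for small $\kappa$ and large $n$.

\subsection{Proof of \eqref{eq:s3}}
Let $\tilde M_k$ equal $M_k$ during the waiting phases of $k$, and zero otherwise. Then $\|M_k-\tilde M_k\|=o(1)$. For large $n$ we have $AR\le\kappa|\xi_k|$. Applying Lemma~\ref{lem:div} in the gathering and spreading phases, we obtain
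\[
\partial_t\theta=\dv\Big(\sum_{k\in\mathcal K(\rho)}\tilde M_k-U\psi e-N\Big),\qquad\|N\|\le4\kappa S .
\]
Here and below, $e$ and the $f_j$ are those of the current flight.

Let $B=a(\rho')-a(\rho)$. Outside the flights of $\mathcal K(\rho)$, put $D=\dv B$. During such a flight, write the symmetric matrix $B$ in the basis $(f_j)$ and put
\[
D=\sqrt2\,\partial_1B_{11}\,e-\partial_2B_{11}\,f_1+2\sum_{j\ge2}\partial_jB_{1j}\,f_1+\sum_{i,j\ge2}\partial_jB_{ij}\,f_i .
\]
Since $\sqrt2\,e\cdot\nabla=\partial_1+\partial_2$, we have $\dv D=\dv\dv B$ in both cases. The purpose of this choice is that the large derivative $\partial_1$ appears only in the term parallel to $e$. Now $(v+w,\rho')$ solves \eqref{eq:defect} with the error
\[
M'=M-\sum_{k\in\mathcal K(\rho)}\tilde M_k+N+U\psi e+D-\big((v+w)\rho'-v\rho\big)-\big((V*\rho')\rho'-(V*\rho)\rho\big).
\]

By \eqref{eq:psi}, Lemma~\ref{lem:coef} applies. It shows that the last bracket is $o(1)$ and that
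\[
D=ge+G+o(1)\ \text{ in }L^1_{t,x},\qquad|g|\le C|\partial_1\psi|,\qquad|G|\le C|\nabla'\psi| .
\]
In particular, $g$ and $G$ vanish where $\psi=0$. By \eqref{eq:S} and \eqref{eq:flux},
\begin{equation}\label{eq:M'}
\|M'\|\le\kappa+4\kappa S+\|(U\psi+g)e+G-w\psi\|+o(1).
\end{equation}

Apply Lemma~\ref{lem:norm} on $\{\psi>0\}$ with $u=U\psi$ and $Z=G-w\psi$, and integrate. Because $\int D\dif x=0$ for a.e.\ $t$, we have $\iint(g+e\cdot G)=o(1)$. Because $w\psi=\Lambda A^{-4}\zeta\,U\psi f_2$,
\[
\iint e\cdot w\psi=\frac{\Lambda A^{-4}}{\sqrt2}S',\qquad\iint\frac{2|w\psi|^2}{U\psi}\le8\Lambda^2A^{-8}S'.
\]
Finally, \eqref{eq:prof} and $UR=A$ give
\[
\iint\Big(\frac{2|G|^2}{U\psi}+\frac{32g^4}{(U\psi)^3}\Big)\le C\big((UAR)^{-2}+(UR)^{-4}\big)S'\le C_1A^{-4}S',
\]
where $C_1$ does not depend on $\Lambda$. Choose $\Lambda=\sqrt2(C_1+2)$ and $A_*^4=8\Lambda^2$. For $A\ge A_*$, \eqref{eq:M'} becomes
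\[
\|M'\|\le\kappa+4\kappa S+(1-A^{-4})S+o(1).
\]
Taking first $\kappa$ small and then $n$ large, we obtain \eqref{eq:s3} for all $\rho\in\cF$.

For the second successor take $\rho'+\eps\dv\phi$, where $\phi\in C_c^\infty((0,T)\times\cO;\R^d)$ and $\dv\phi\ne0$. For small $\eps$ it is admissible, and by Lemma~\ref{lem:coef} the strict inequalities \eqref{eq:s1}--\eqref{eq:s3} persist.\qed

\section{Uniqueness in the complementary range}\label{sec:uni}

\subsection{A localized Krylov-type estimate}
In this section and the next, $\cO=\T^d$. Fix $p_0\in(d,d+1]$ and put
\[
\alpha=p_0',\qquad q=\frac{p_0}d,\qquad\gamma=1-\frac2{p_0}.
\]
Then $0<\gamma<1$ and
\begin{equation}\label{eq:exp}
1<q\le\alpha<2,\qquad\frac d{\alpha'}=\frac1q,\qquad\frac\alpha q=d(\alpha-1).
\end{equation}
Let $K\ge1$ be the constant of Lemma~\ref{lem:heat} below, which depends only on $d$ and $p_0$. Define
\[
\beta(H)=\big(1+(H-K)_+^2\big)^{q/2}-1,\qquad\ell(H)=\min\{1,(H-K)_+\}.
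\]
For $H\ge0$ these satisfy
\begin{equation}\label{eq:beta}
\beta+H\beta'\lesssim\ell H^q,\qquad\ell^2\lesssim\beta,\qquad H^q\lesssim1+\beta .
\end{equation}

Let $\omega(y)=c\exp(-\sqrt{1+|y|^2})$, normalized by $\int_{\R^d}\omega=1$. Then $|\nabla\omega|\le\omega$ and $|\nabla^2\omega|\lesssim\omega$. Write $f_\eps=\eps^{-d}f(\cdot/\eps)$. For a curve $\rho$ of probability measures and $\eps\in(0,1]$, set
\[
m(t,\cdot)=\rho_t*\omega_\eps,\qquad H(t,\cdot)=\frac{\big(\rho_t^\alpha*(\omega^\alpha)_\eps\big)^{1/\alpha}}{m(t,\cdot)},\qquad\langle f\rangle=\int_{\T^d}m^\gamma f\dif x,
\]
with $H(t,\cdot)=\infty$ if $\rho_t\notin L^\alpha$. Thus $H$ is large where $\rho_t$ is concentrated below the scale $\eps$. Note that $\langle1\rangle\le1$. Constants below do not depend on $\eps$.

\begin{proposition}\label{prop:kry}
Let $\rho$ be a weakly continuous curve of probability measures with $\partial_t\rho-\Delta\rho+\dv F=0$, where $F=F_t\dif t$ is a vector measure of finite total variation $\|F\|$. Then
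\begin{equation}\label{eq:loc}
\int_0^T\langle\beta(H)\rangle\dif t\le C\eps^2+C\eps\int_0^T\Big\langle\ell(H)\,\frac{|F_t|*\omega_\eps}m\Big\rangle\dif t,\qquad C=C(d,p_0).
\end{equation}
\end{proposition}

The proposition is proved in Section~\ref{sec:kry}. The right side of \eqref{eq:loc} is finite, since $m$ is bounded away from zero for fixed $\eps$.

If $p\ge p_0$ and $\frac dp+\frac1r=1$, H\"older's inequality gives
\begin{equation}\label{eq:interp}
\|f\|_{p'}\le\|f\|_1^{1-q/r'}\|f\|_\alpha^{q/r'}.
\end{equation}
For $\eps=1$, $m$ is comparable to $1$ and $H$ is comparable to $\|\rho_t\|_\alpha$. Taking $p_0=\min\{p,d+1\}$ in \eqref{eq:loc}, we obtain the global estimate
\begin{equation}\label{eq:kry}
\int_0^T\|\rho_t\|_{p'}^{r'}\dif t\lesssim1+T+\|F\|\qquad\text{for }d<p<\infty,\quad\frac dp+\frac1r=1 .
\end{equation}

\begin{lemma}\label{lem:abs}
Fix a time at which $\rho=\rho_t\in L^\alpha$, and let $0\le f\le1$ be measurable. Let $p_0\le p\le2d$ and $\frac dp+\frac1r=1$, so that $r\ge2$. For $b\in L^p$ and $\kappa>0$,
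\begin{equation}\label{eq:abs}
\eps\Big\langle f\,\frac{(|b|\rho)*\omega_\eps}m\Big\rangle\le\kappa\langle f^2+\beta(H)\rangle+C_\kappa\eps^2\big(\|b\|_p^2+\|b\|_p^r\big).
\end{equation}
For Lipschitz $u$,
\begin{equation}\label{eq:com}
\Big\langle f\,\frac{|(u\rho)*\omega_\eps-um|}m\Big\rangle\lesssim\eps\|\nabla u\|_\infty\langle f^2\rangle^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\omega(y)=(1+|y|)\omega(y)$. For $\phi\ge0$ define
\[
\mathcal T\phi(x)=\frac1{m(x)}\int\tilde\omega(y)\,(m\phi)(x+\eps y)\dif y .
\]
Since $m(x+\eps y)\le e^{|y|}m(x)$, for $k=1,2$ we have
\[
(m^{\gamma/k}\mathcal T\phi)(x)\le\int\tilde\omega(y)e^{(1-\gamma/k)|y|}(m^{\gamma/k}\phi)(x+\eps y)\dif y .
\]
The kernel is integrable, so $\langle(\mathcal T\phi)^k\rangle\lesssim\langle\phi^k\rangle$. Also, $\tilde\omega$ is comparable to its averages over unit balls. So if a periodic function $u\ge0$ satisfies $\avg_{B_\eps(x)}u\le(m\phi)(x)$ for all $x$, then $u*\tilde\omega_\eps\lesssim m\mathcal T\phi$.

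We have $\avg_{B_\eps(x)}\rho\lesssim m(x)$. The commutator in \eqref{eq:com} is therefore at most $\eps\|\nabla u\|_\infty\,\rho*\tilde\omega_\eps\lesssim\eps\|\nabla u\|_\infty m\mathcal T1$, and \eqref{eq:com} follows by Cauchy--Schwarz.

Put $\hat b(x)=\eps(\avg_{B_\eps(x)}|b|^p)^{1/p}$. Apply H\"older's inequality, then \eqref{eq:interp} to $y\mapsto\rho(x+\eps y)\omega(y)$, and then \eqref{eq:beta}. This gives
\[
\eps\avg_{B_\eps(x)}|b|\rho\lesssim m\hat bH^{q/r'}\lesssim m\hat b\big(1+\beta(H)^{1/r'}\big).
\]
So the left side of \eqref{eq:abs} is at most a constant times
\[
\langle f\,\mathcal T\hat b\rangle+\langle\mathcal T(\hat b\,\beta(H)^{1/r'})\rangle\lesssim\langle f^2\rangle^{1/2}\langle\hat b^2\rangle^{1/2}+\langle\beta(H)\rangle^{1/r'}\langle\hat b^r\rangle^{1/r}.
\]
Since $\int m=1$ and $\frac2{1-\gamma}=p_0\le p$, we have $\langle\hat b^2\rangle\le\|\hat b\|_p^2=\eps^2\|b\|_p^2$. Moreover $\|\hat b\|_\infty\lesssim\eps^{1-d/p}\|b\|_p\le\|b\|_p$. As $r\ge2$, this gives $\langle\hat b^r\rangle\lesssim\eps^2\|b\|_p^r$. Young's inequality completes the proof.
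\end{proof}

\subsection{Rigidity of the constant state}

\begin{lemma}\label{lem:one}
If $v\in\mathcal U$, then the only probability solution of \eqref{eq:lin} with $\rho_0=1$ is $\rho\equiv1$.
\end{lemma}

\begin{proof}
Write $v=\sum_iv_i$ with divergence-free $v_i\in L^{r_i}_tL^{p_i}$. After lowering $p_i$, we may assume $\frac d{p_i}+\frac1{r_i}=1$, so that $d<p_i\le2d$. Let $p_0$ be the least of the $p_i$ and $d+1$.

Apply \eqref{eq:loc} with $F=v\rho$. Its left side is finite, so $\rho_t\in L^\alpha$ for a.e.\ $t$. Estimate its right side by \eqref{eq:abs} with $f=\ell(H)$ and $b=v_i$. Since $\ell^2\lesssim\beta$, for small $\kappa$ we can absorb the terms containing $\beta$. We obtain
\begin{equation}\label{eq:small}
\int_0^T\langle\beta(H)\rangle\dif t\le C_v\eps^2 .
\end{equation}

Next write $v=u+\sum_ib_i$, where $u$ is smooth and divergence-free and
\[
\delta:=\sum_i\int_0^T\big(\|b_i\|_{p_i}^2+\|b_i\|_{p_i}^{r_i}\big)\dif t
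\]
is as small as we wish. This is possible by mollification, because all exponents are finite. The function $m$ solves $\partial_tm-\Delta m+\dv((v\rho)*\omega_\eps)=0$, and $f:=\eps|\nabla m|/m\le1$. Since $\int m^{\gamma-1}u\cdot\nabla m=0$,
\[
\frac1{\gamma(1-\gamma)}\frac{\mathrm d}{\mathrm dt}\int m^\gamma=\eps^{-2}\langle f^2\rangle-\int m^{\gamma-2}\nabla m\cdot\Big((u\rho)*\omega_\eps-um+\sum_i(b_i\rho)*\omega_\eps\Big).
\]
Use \eqref{eq:com} and \eqref{eq:abs} with this $f$. For small $\kappa$, all multiples of $\langle f^2\rangle$ are absorbed by the first term. Integrating in time and using \eqref{eq:small} and $m(0)=1$, we get
\[
\int m(t)^\gamma\dif x\ge1-C\kappa C_v-C_\kappa\delta-CT\eps^2\|\nabla u\|_{L^\infty_{t,x}}^2 .
\]
Let $\eps\to0$, then $\delta\to0$, and then $\kappa\to0$. This yields $\int\rho_t^\gamma\ge1$ for a.e.\ $t$. Since $\int\rho_t=1$ and $z\mapsto z^\gamma$ is strictly concave, $\rho_t=1$ for a.e.\ $t$. By weak continuity this holds for all $t$.
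\end{proof}

\subsection{Proof of Theorem~\ref{thm:uni}}
\emph{Step 1: the marginals of any weak solution form a probability solution.} Write $v=\sum_iv_i$ as above. For a weak solution $X$, let
\[
\tau_n=T\wedge\inf\Big\{t:\int_0^t|v(s,X_s)|\dif s\ge n\Big\},\qquad B_n=\mathbf E\int_0^{\tau_n}|v(s,X_s)|\dif s\le n .
\]
Let $\rho^n_t$ be the law of $X_0+\int_0^{t\wedge\tau_n}v(s,X_s)\dif s+\sqrt2W_t$. By It\^o's formula, $\rho^n$ satisfies the hypothesis of Proposition~\ref{prop:kry} with $\|F\|\le B_n$. Hence \eqref{eq:kry} gives
\[
B_n\le\iint|v|\rho^n\lesssim\sum_i\|v_i\|_{L^{r_i}_tL^{p_i}}(1+T+B_n)^{1/r_i'}.
\]
As $r_i'>1$, the $B_n$ are bounded. So $\mathbf E\int_0^T|v(s,X_s)|\dif s<\infty$, and the claim follows from It\^o's formula.

\emph{Step 2: the uniform initial law.} The superposition principle applied to $\rho\equiv1$ gives a weak solution. Call its law $\mathbf Q=\int\mathbf Q_x\dif x$. By Step 1 and Lemma~\ref{lem:one}, every weak solution with uniform initial law has uniform marginals. It therefore satisfies
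\[
\mathbf E\int_0^T|v(t,X_t)|^2\dif t=\|v\|^2_{L^2_{t,x}}<\infty .
\]
By Girsanov's theorem, weak solutions with the same initial law and with $\int_0^T|v(t,X_t)|^2\dif t<\infty$ a.s.\ have the same law \cite[Proposition 5.3.10]{KS91}. So $\mathbf Q$ is the only solution law with uniform initial law.

\emph{Step 3: other initial laws.} For a.e.\ $x$, $\mathbf Q_x$ is a solution law starting from $x$. Being a solution law is expressed by countably many Borel conditions. So the pairs $(x,\mathbf P)$ such that $\mathbf P\ne\mathbf Q_x$ is a solution law starting from $x$ form a Borel set. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95}, its projection $E\subset\T^d$ is Lebesgue measurable and admits a measurable selection $x\mapsto\mathbf P_x$. The measure $\int_E\mathbf P_x\dif x+\int_{E^c}\mathbf Q_x\dif x$ is a solution law with uniform initial law, so it equals $\mathbf Q$. By uniqueness of disintegration, $|E|=0$.

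It follows by disintegration that $\int\mathbf Q_x\,\rho_0(x)\dif x$ is the only solution law with initial density $\rho_0$. For the Fokker--Planck equation, existence follows from Step 1 and uniqueness from the superposition principle. This proves (1).

\emph{Step 4: proof of (2).} By \eqref{eq:kry} with $p=2d$, any probability solution lies in $L^2_tL^{(2d)'}$. The weak Young inequality gives $V*\rho\in L^2_tL^{2d}$, and this field is divergence-free. Thus $v+V*\rho\in\mathcal U$, and Lemma~\ref{lem:one} applies.\qed

\subsection{Proof of Corollary~\ref{cor}}
If $\frac dp+\frac1r>1$ or $(p,r)=(d,\infty)$, Theorem~\ref{thm:main} provides a bad drift in $C_tL^d\cap L^r_tL^p$. For $r<2$ we use \cite[Theorem 2]{CL26}. It gives a divergence-free $v\in\bigcap_{r<2}L^r_tL^\infty$ on $\T^d$ and a bounded distributional solution $u$ of $\partial_tu-\Delta u+v\cdot\nabla u=0$ with zero initial datum, such that $\|u(t)\|_2\to1$ as $t\downarrow0$. Then $1+u/\|u\|_{L^\infty_{t,x}}$ is a nonconstant probability solution, so $v$ is bad.

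Conversely, let $v\in L^r_tL^p$ be divergence-free, with $\frac dp+\frac1r\le1$ and $(p,r)\ne(d,\infty)$. If $r\ge2$, then $v\in\mathcal U$; when $r=\infty$ we have $p>d$ and may replace $r$ by a large finite exponent. If $r<2$ and also $v\in C_tL^d$, then interpolation gives $v\in L^2_tL^{2d}$, so again $v\in\mathcal U$. In both cases Lemma~\ref{lem:one} shows that $v$ is not bad.\qed

\section{Proof of Proposition~\ref{prop:kry}}\label{sec:kry}

\subsection{The Lyapunov functional}
For a smooth positive periodic function $\eta$ on $\R^d$, of any period, define
\[
m(\eta)=\int_{\R^d}\eta\omega,\qquad J(\eta)=\|\eta\omega\|_{L^\alpha(\R^d)},\qquad H(\eta)=\frac{J(\eta)}{m(\eta)}.
\]
Write $\eta_s=P_s\eta$. Constants in this section depend only on $d$ and $p_0$.

\begin{lemma}\label{lem:heat}
There is $K\ge1$ such that, for $0<s\le1$,
\[
K^{-1}m(\eta)\le m(\eta_s)\le Km(\eta),\qquad H(\eta_s)\le Ks^{-\frac1{2q}},\qquad H(\eta_s)\le\max\{H(\eta),K\}.
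\]
\end{lemma}

\begin{proof}
We evaluate $m$, $J$ and $H$ at $\eta_s$. The bound $|\frac{\mathrm d}{\mathrm ds}m|\le Cm$ gives the first claim. With $f=(\eta_s\omega)^{\alpha/2}$,
\[
\frac{\mathrm d}{\mathrm ds}J^\alpha=\int\eta_s^\alpha\Delta(\omega^\alpha)-\frac{4(\alpha-1)}\alpha\int\omega^\alpha|\nabla\eta_s^{\alpha/2}|^2\le CJ^\alpha-c\|\nabla f\|_2^2 .
\]
The Gagliardo--Nirenberg inequality and \eqref{eq:exp} give
\[
\|\nabla f\|_2^2\gtrsim\|f\|_2^2\big(\|f\|_2/\|f\|_{2/\alpha}\big)^{\frac4{d(\alpha-1)}}=J^\alpha H^{2q}.
\]
Hence $\frac{\mathrm d}{\mathrm ds}\log H\le C-cH^{2q}$. So $Y=H^{-2q}$ satisfies $Y'\ge2q(c-CY)$, which implies the other two claims.
\end{proof}

Now set
\[
N(\eta)=m(\eta)^\gamma\beta(H(\eta)),\qquad\Psi(\eta)=\int_0^1N(\eta_s)\dif s .
\]
By Lemma~\ref{lem:heat} and \eqref{eq:beta},
\begin{equation}\label{eq:Psi}
N(\eta_1)=0,\qquad0\le\Psi(\eta)\lesssim m(\eta)^\gamma\int_0^1s^{-1/2}\dif s\lesssim m(\eta)^\gamma .
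\end{equation}
For a fixed period, $N$ is $C^1$ on the positive functions with respect to the uniform norm. Its derivative is integration over $\R^d$ against
\begin{equation}\label{eq:N'}
N'(\eta)=m^{\gamma-1}(\gamma\beta-H\beta')\,\omega+m^{\gamma-1}\beta'J^{1-\alpha}\,\omega^\alpha\eta^{\alpha-1}.
\end{equation}

\subsection{The gradient bound}

\begin{lemma}\label{lem:grad}
For all $y\in\R^d$,
\[
\int_0^1\big|\nabla P_s[N'(\eta_s)](y)\big|\dif s\lesssim m(\eta)^{\gamma-1}\,\ell(H(\eta))\,\omega(y).
\]
\end{lemma}

\begin{proof}
Write $m=m(\eta)$, $\ell=\ell(H(\eta))$ and $J_s=J(\eta_s)$. Lemma~\ref{lem:heat} gives $\ell(H(\eta_s))\le\ell$. By that lemma and \eqref{eq:beta}, the two coefficients in \eqref{eq:N'}, evaluated at $\eta_s$, are bounded by constant multiples of
\[
m^{\gamma-1}\ell s^{-1/2}\qquad\text{and}\qquad m^{\gamma-q}\ell J_s^{q-\alpha}.
\]
Since $|\nabla P_s\omega|\lesssim\omega$, the first term satisfies the required bound. It remains to prove
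\begin{equation}\label{eq:goal}
\int_0^1J_s^{q-\alpha}\big|\nabla P_s[\omega^\alpha\eta_s^{\alpha-1}](y)\big|\dif s\lesssim m^{q-1}\omega(y).
\end{equation}
Both sides are homogeneous of degree $q$ in $\omega$. After translating and multiplying $\omega$ by a constant, we may assume $y=0$ and $\omega(0)=1$. We shall use only that $e^{-|x|}\le\omega(x)\le e^{|x|}$ and $J_s\lesssim s^{-1/(2q)}m$. Split
\[
\big|\nabla P_s[\omega^\alpha\eta_s^{\alpha-1}](0)\big|\le\int|\nabla g_s|\,|\omega^\alpha-1|\,\eta_s^{\alpha-1}+\Big|\int\nabla g_s\,\eta_s^{\alpha-1}\Big|=:\mathrm I_s+\mathrm{II}_s .
\]

By H\"older's inequality,
\[
\mathrm I_s\lesssim J_s^{\alpha-1}\big\||x|e^{3|x|}\nabla g_s\big\|_\alpha\lesssim J_s^{\alpha-1}s^{-\frac1{2q}}.
\]
So $J_s^{q-\alpha}\mathrm I_s\lesssim m^{q-1}s^{-1/2}$, which is integrable.

For $\mathrm{II}_s$ the same argument would give only $s^{-1}$, so we need a cancellation. Define
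\[
\mu(s)=\int e^{-2|z|/\sqrt s}\eta(z)\dif z,\qquad\text{so that}\qquad s\mu'(s)=\int\frac{|z|}{\sqrt s}e^{-2|z|/\sqrt s}\eta(z)\dif z .
\]
The function $\mu$ is positive and increasing, and $\mu(1)\le m$. We have $\int\nabla g_s\,g_s^{\alpha-1}=0$. Also $|u^{\alpha-1}-w^{\alpha-1}|\le w^{\alpha-2}|u-w|$ for $u,w>0$, since $0<\alpha-1<1$. Comparing $\eta_s$ with $\mu(s)g_s$, we get
\begin{align*}
\mathrm{II}_s&\le\mu^{\alpha-2}\int|\nabla g_s|\,g_s^{\alpha-2}\,|\eta_s-\mu g_s|\\
&\le\mu^{\alpha-2}\int\eta(z)\int|\nabla g_s(x)|\,g_s(x)^{\alpha-2}\big|g_s(x-z)-e^{-2|z|/\sqrt s}g_s(x)\big|\dif x\dif z .
\end{align*}
For $s=1$ the inner integral is $O(|z|e^{-2|z|})$. Indeed, $|\nabla g_1|g_1^{\alpha-2}$ has Gaussian decay. For $|z|\le1$ the difference inside the integral is $O(|z|)$ uniformly in $x$. For $|z|\ge1$ its two terms contribute $O(e^{-c|z|^2})$ and $O(e^{-2|z|})$. By scaling,
\begin{equation}\label{eq:II}
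\mathrm{II}_s\lesssim s^{-\frac12-\frac{d(\alpha-1)}2}\,\mu^{\alpha-2}\,s\mu' .
\end{equation}

Next, $e^{-2|\cdot|/\sqrt s}\lesssim P_se^{-2|\cdot|/\sqrt s}$ and $1/\omega\le e^{|\cdot|/\sqrt s}$. By H\"older's inequality,
\[
\mu(s)\lesssim\int\eta_se^{-2|x|/\sqrt s}\dif x\le J_s\big\|e^{-|\cdot|/\sqrt s}\big\|_{\alpha'}\lesssim J_ss^{\frac1{2q}}.
\]
Since $q\le\alpha$, this and \eqref{eq:exp} give $J_s^{q-\alpha}\lesssim s^{-\frac12+\frac{d(\alpha-1)}2}\mu^{q-\alpha}$. When we multiply by \eqref{eq:II}, the powers of $s$ cancel:
\[
\int_0^1J_s^{q-\alpha}\,\mathrm{II}_s\dif s\lesssim\int_0^1\mu^{q-2}\mu'\dif s\le\frac{m^{q-1}}{q-1}.
\]
This proves \eqref{eq:goal}.
\end{proof}

The last constant blows up as $p_0\downarrow d$, which is consistent with Theorem~\ref{thm:main}.

\subsection{Proof of \eqref{eq:loc}}
Suppose first that $\rho$ and $F$ are smooth in $x$ and that $\rho$ is bounded away from zero. Fix $x\in\T^d$ and put $\eta(t,y)=\rho_t(x+\eps y)$. Then $m(\eta)=m(t,x)$, $H(\eta)=H(t,x)$, and
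\[
\partial_t\eta=\eps^{-2}\Delta_y\eta-\eps^{-1}\dv_y\big[F_t(x+\eps y)\big].
\]
By \eqref{eq:Psi}, the derivative of $\Psi$ in the direction $\Delta\eta$ is $\int_0^1\frac{\mathrm d}{\mathrm ds}N(\eta_s)\dif s=-N(\eta)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\Psi(\eta)+\eps^{-2}N(\eta)=\eps^{-1}\int_0^1\!\!\int\nabla P_s[N'(\eta_s)](y)\cdot F_t(x+\eps y)\dif y\dif s .
\]
By Lemma~\ref{lem:grad}, the right side is at most $C\eps^{-1}m^{\gamma-1}\ell(H)\,(|F_t|*\omega_\eps)(x)$. Multiply by $\eps^2$, integrate in $t$ and $x$, and use \eqref{eq:Psi} at times $0$ and $T$. This gives \eqref{eq:loc}.

In general, apply this to $(P_\delta\rho,P_\delta F)$, use $|P_\delta F_t|\le P_\delta|F_t|$, and let $\delta\to0$ with $\eps$ fixed. The periodizations of $\omega_\eps$ and $(\omega^\alpha)_\eps$ are continuous and positive. So the corresponding functions $m^\delta$ stay bounded above and away from zero, and they converge to $m$. Also $H^\delta\to H$ pointwise in $[0,\infty]$, because $P_\delta\rho_t\to\rho_t$ in $L^\alpha$ if $\rho_t\in L^\alpha$, while $\|P_\delta\rho_t\|_\alpha\to\infty$ otherwise. We conclude by Fatou's lemma on the left and dominated convergence on the right.\qed

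\section{Non-uniqueness of stationary solutions}

We prove Theorem~\ref{thm:sta}. All objects are now independent of time, and $\|\cdot\|$ is the norm of $L^1(\T^d)$. The admissible densities are the smooth positive ones, and the defect is again defined by \eqref{eq:defect}.

Given a bounded $v$ and a finite set $\cF$ of admissible densities, decompose the errors as in Section~\ref{sec:dec}, omitting the factors $\mathbf 1_{I_k}$. Since $d\ge3$, we can make the segments $[x_k,y_k]$ pairwise disjoint by moving the points $x_k$ slightly.

Let $R=2^{-n}$ and $U=n/R$. Let $\hat M_k$ be the flux \eqref{eq:elem} with $\varphi_k$ replaced by $R^{-d}\chi^4(\cdot/R)$. By Lemma~\ref{lem:div}, for large $n$, $\dv(M_k-\hat M_k)$ is the divergence of a field of norm at most $4\kappa\|M_k\|$. Put
\[
\psi=U^{-1}\sum_{k\in\mathcal K(\rho)}|\hat M_k|,\qquad\rho'=\rho+\psi-\int\psi .
\]
Then $\|\rho'-\rho\|_{W^{1,1}}=O(1/n)$, and $\rho'$ is admissible for large $n$.

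For each $k$ take an orthonormal basis with $f_2=\xi_k/|\xi_k|$. Let $\chi_k$ be a smooth cutoff that equals $1$ on the $R$-neighbourhood of $[x_k,y_k]$, is supported in its $2R$-neighbourhood, and satisfies $|\nabla\chi_k|\le C/R$. Define
\[
\Phi_k=\big((x-x_k)\cdot f_1\big)\chi_k,\qquad w=U\sum_{k=1}^{\bar k}(\partial_1\Phi_k\,f_2-\partial_2\Phi_k\,f_1).
\]
Then $\dv w=0$ and $\|w\|_p=O(nR^{\frac{d-1}p-1})$, which tends to zero for $p<d-1$. For large $n$ the neighbourhoods are disjoint, so $w\psi=\sum_{k\in\mathcal K(\rho)}\hat M_k$. Using Lemma~\ref{lem:coef}, we obtain
\[
\|(v+w)\rho'-v\rho\|\le S+o(1),\qquad\cE(v+w,\rho')\le\kappa+4\kappa S+o(1).
\]

Thus, for any $\delta>0$ and $p<d-1$, we can arrange that
\[
\|w\|_p+\|\rho'-\rho\|_{W^{1,1}}+\cE(v+w,\rho')<\delta,\qquad\|(v+w)\rho'-v\rho\|<\cE(v,\rho)+\delta .
\]
A second successor is obtained by a small smooth perturbation, as before. Now run the iteration of Section~\ref{sec:iter}, using at stage $j$ an exponent $p_j\ge\bar p$ with $p_j\uparrow d-1$. The drifts converge in $L^p$ for every $p<d-1$. Along every branch, the densities converge in $W^{1,1}$, the products $v_j\rho_j$ converge in $L^1$, and the defects tend to zero. Different branches from the same root have different limits, exactly as before. This proves Theorem~\ref{thm:sta}.\qed

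\end{document}
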